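\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Sym}{{\rm Sym}^d(\Sigma)}

\begin{document}
\baselineskip=15.5pt

\title{Vortices, Grassmannians and the Coulomb Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas and Rom\~ao embedded the moduli space of abelian vortices on a closed
Riemann surface $\Sigma$ in a Grassmann manifold, and determined when the
induced Fubini--Study form is cohomologous to a multiple of the $L^2$ form.
We give a short and elementary proof of their theorem. Both K\"ahler classes
are computed from their definitions on a Cartesian power of $\Sigma$: the
first from a Vandermonde determinant, and the second by writing the vortices
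in Coulomb gauge. In particular, the Manton--Nasir formula for the $L^2$
class is proved rather than assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In the abelian Higgs model at critical coupling, the fields of least energy
are called vortices. They live in a Hermitian line bundle
$E\longrightarrow\Sigma$ of degree $d\ge 1$, where $\Sigma$ is a compact
connected Riemann surface of genus $g$ with a K\"ahler form $\omega_\Sigma$.
Given positive constants $e^2$ and $\tau$, a unitary connection $A$ and a
section $\phi$ of $E$ form a vortex if
\begin{align}
\bar\partial_A\phi&=0, \label{vor1}\\
\ii\,F_A&=\frac{e^2}{2}\,(\tau-|\phi|^2)\,\omega_\Sigma. \label{vor2}
\end{align}
When $\tau$ is large enough, the gauge classes of vortices are parametrized by
the symmetric power $\Sym$, and the $L^2$ inner product of fields gives this
manifold a K\"ahler form $\omega_{L^2}$.

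Biswas and Rom\~ao~\cite{BR} obtained a second K\"ahler form $\omega_{\rm Gr}$
on $\Sym$ from an embedding in a Grassmannian. Their main result
\cite[Theorem~5.1]{BR} says that the two K\"ahler classes are proportional
precisely when the area of $\Sigma$ is suitably quantized and the embedding is
matched to it. Their proof determines $[\omega_{\rm Gr}]$ from its degrees on
two test curves. It uses Macdonald's presentation of the cohomology ring of
$\Sym$ and his formula for the class of the small diagonal~\cite{Mac},
together with a description of the integral $(1,1)$-classes. One can instead
appeal to the Chern classes of secant bundles, which go back to
Mattuck~\cite{Mat} and are derived from the Grothendieck--Riemann--Roch
theorem in \cite[Chapter~VIII, \S 2]{ACGH}.

Either way, the class $[\omega_{L^2}]$ has to be imported. Manton and
Nasir~\cite{MN} found it from Samols' localization formula~\cite{Sa}.
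Perutz~\cite{Pe} gave another proof, extended by Baptista~\cite{Ba}, in which
one builds a connection on a universal bundle and integrates the square of its
curvature along $\Sigma$. More recently, Eriksson and Rom\~ao~\cite{ER}
described the $L^2$ geometry by means of Deligne pairings and Quillen metrics,
and interpreted the quantized vortices as fermions on $\Sigma$.

In this paper, we prove the theorem of Biswas and Rom\~ao
(Theorem~\ref{main} below) without any of these results. We work on $\Sigma^d$
and make two observations. The first is that the Pl\"ucker coordinates of the
embedding are determinants $\det(s_a(x_i))$ divided by a Vandermonde
determinant. This is a classical fact about secant bundles (compare
\cite{Mat,Kr}), and its proof takes a few lines; it replaces all the
intersection theory in~\cite{BR}. The second is that, in Coulomb gauge, each
of the two terms in the definition of $\omega_{L^2}$ is by itself a global
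closed form whose class can be read off. The term involving the connection is
an explicit expression in the harmonic $1$-forms of $\Sigma$. The term
involving $\phi$ is a constant times the curvature of a line bundle, and the
value of $\phi$ at a fixed point is a section of that bundle.

As far as we know, this derivation of $[\omega_{L^2}]$ is new, but both of its
halves have precedents. The first term was computed by Nasir~\cite{Na} and by
Manton and Rom\~ao~\cite{MR} in the limit where $\phi$ vanishes; our point is
that in Coulomb gauge no limit is needed. The treatment of the second term is
in the spirit of Duistermaat and Heckman~\cite{DH}. The relevance of their
method is noted in~\cite{Pe}, where it is credited to Thaddeus, and where
$\phi$ is also used as a tautological section.

Apart from the construction of the moduli space, which is needed to state the
theorem, we use only textbook material: basic function theory and Hodge theory
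on $\Sigma$, first Chern classes of line bundles, and the K\"unneth
decomposition of the diagonal of $\Sigma\times\Sigma$.

\section{The moduli space and its $L^2$ structure}\label{background}

Fix a unitary connection $\nabla_0$ on $E$. We write any other as
$\nabla_0-\ii\,A$, so from now on $A$ is a real $1$-form on $\Sigma$. A gauge
transformation $u:\Sigma\longrightarrow{\rm U}(1)$ acts by
\[
(A,\phi)\,\longmapsto\,(A-\ii\,u^{-1}\dd u,\;u\phi).
\]
Set
\begin{equation}\label{q}
q\,:=\,\frac{\tau e^2}{4\pi}\,{\rm Vol}(\Sigma),\qquad\text{where}\quad
{\rm Vol}(\Sigma):=\int_\Sigma\omega_\Sigma .
\end{equation}
Since $\int_\Sigma\ii\,F_A=2\pi d$, integrating \eqref{vor2} shows that all
vortices have the same norm
\begin{equation}\label{norm}
\|\phi\|^2\,:=\,\int_\Sigma|\phi|^2\,\omega_\Sigma\,=\,\frac{4\pi}{e^2}\,(q-d).
\end{equation}
As in~\cite{BR}, the stability condition $q>d$ is assumed throughout.

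The space of all pairs $(A,\phi)$ carries the constant symplectic form
\begin{equation}\label{Omega}
\Omega\big((a,\psi),(a',\psi')\big)\,=\,\frac{1}{e^2}\int_\Sigma a\wedge a'
\,+\,{\rm Im}\int_\Sigma\langle\psi,\psi'\rangle\,\omega_\Sigma ,
\end{equation}
where the Hermitian product is antilinear in its first argument. An overall
factor in $\Omega$ would be immaterial. The relative weight of the two terms
is the one that makes \eqref{vor2} a moment map equation, as required in
\cite[Section~5.1]{BR}; indeed, for a real function $f$,
\[
\Omega\big((\dd f,\ii f\phi),(a,\psi)\big)\,=\,
-\int_\Sigma f\,\big(e^{-2}\,\dd a+{\rm Re}\langle\phi,\psi\rangle\,
\omega_\Sigma\big).
\]

We recall the standard construction of the moduli space (see \cite{Br,Ga}, and
\cite[Section~2.1]{Pe} for a summary). Taking the divisor of zeros of $\phi$
identifies the space of gauge classes of vortices with the complex manifold
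$\Sym$. Near each of its points there is a smooth family
$D\longmapsto(A_D,\phi_D)$ of vortices such that $\phi_D$ has divisor $D$. The
K\"ahler form $\omega_{L^2}$ is the pull-back of $\Omega$ by any such family.

\section{The Grassmannian embedding in coordinates}\label{embedding}

Let ${\mathcal L}\longrightarrow\Sigma$ be a holomorphic line bundle of degree
$\ell>0$, let $\delta$ be a positive integer, and put
$M:={\mathcal L}^{\otimes\delta}$. We assume that, for every $D\in\Sym$,
\begin{equation}\label{hyp}
H^1(\Sigma,\,M(-D))=0\quad\text{and}\quad M(-D)\ \text{is globally generated}.
\end{equation}
The integer $\delta_{1,1,d}$ of~\cite{BR} is, by definition, a bound on
$\delta$ beyond which \eqref{hyp} holds. By Serre duality, it suffices that
$\ell\delta\ge d+2g$.

Let $s_1,\ldots,s_N$ be a basis of $V:=H^0(\Sigma,\,M)$, and let ${\rm Gr}$ be
the Grassmannian of subspaces of codimension $d$ in $V$. By \eqref{hyp}, the
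restriction $V\longrightarrow H^0(D,\,M|_D)$ is onto. Its kernel defines the
map of~\cite{BR},
\[
\varphi\,:\,\Sym\,\longrightarrow\,{\rm Gr},\qquad
D\,\longmapsto\,H^0(\Sigma,\,M(-D)).
\]

To describe $\varphi$ near a given divisor, cover the support of that divisor
by a disjoint union $W$ of discs. Choose an injective holomorphic function $z$
on $W$ and a trivialization of $M|_W$. For $D=x_1+\cdots+x_d$ supported in
$W$, put $z_i:=z(x_i)$ and $f_D:=\prod_i(z-z_i)$. The coefficients of $f_D$
are holomorphic coordinates on $\Sym$. Division with remainder gives
\begin{equation}\label{division}
s_a\,\equiv\,\sum_{k=0}^{d-1}R_{ka}(D)\,z^k \pmod{f_D}.
\end{equation}
The $R_{ka}$ are holomorphic, because the remainder is the integral
\[
\frac{1}{2\pi\ii}\oint\frac{f_D(\zeta)-f_D(z)}{\zeta-z}\,
\frac{s_a(\zeta)}{f_D(\zeta)}\,\dd\zeta
\]
over circles enclosing the $z_i$. The $d\times N$ matrix $R=(R_{ka})$
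represents restriction to $D$, so it has rank $d$ and kernel $\varphi(D)$.
Hence $\varphi$ is holomorphic, and its Pl\"ucker coordinates are, up to order
and signs, the $d\times d$ minors $R_I$ of $R$.

For completeness, we check that $\varphi$ is an embedding. It is injective,
since $D$ is the divisor of common zeros of $\varphi(D)$. Suppose that
$\varphi(D_t)$ has zero derivative at $t=0$ along a path $D_t$. By
\eqref{hyp}, we can choose $s_t=f_{D_t}h_t\in\varphi(D_t)$ with $h_0$ nowhere
zero on $D_0$, and by assumption we can arrange that $\dot s=0$ at $t=0$. Then
$\dot fh_0=-f_{D_0}\dot h$, so $f_{D_0}$ divides $\dot f$. As $\deg\dot f<d$,
this forces $\dot f=0$.

Let $P$ be the Pl\"ucker embedding of ${\rm Gr}$. Any inner product on $V$
gives a Fubini--Study form $\omega_{\rm FS}$ on the target of $P$, which we
normalize to represent $c_1({\mathcal O}(1))$. We set
\[
\omega_{\rm Gr}\,:=\,(P\circ\varphi)^*\omega_{\rm FS}.
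\]

\section{Comparison of the two K\"ahler classes}\label{comparison}

We can now state the result.

\begin{theorem}[Biswas--Rom\~ao]\label{main}
Suppose that $q>d$ and that \eqref{hyp} holds.
\begin{itemize}
\item[(i)] Let $g\ge1$ and $d>1$. Then $\omega_{\rm Gr}$ is cohomologous to a
multiple of $\omega_{L^2}$ if and only if
\begin{equation}\label{condition}
q\,\in\,\mathbb{N}\qquad\text{and}\qquad\ell\delta\,=\,q+g-1.
\end{equation}
\item[(ii)] For all $g\ge0$ and $d\ge1$, condition \eqref{condition} is
equivalent to
\[
[\omega_{\rm Gr}]\,=\,\frac{e^2}{4\pi^2}\,[\omega_{L^2}].
\]
\end{itemize}
\end{theorem}

Part (i) is \cite[Theorem~5.1]{BR}. The case $g=0$ is set aside there as well,
in the discussion around the theorem: then $\Sym\cong\mathbb{P}^d$, and any
two K\"ahler classes are proportional. Part (ii) identifies the multiple, and
gives \eqref{condition} a meaning in that case too.

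\subsection{Some classes on the Cartesian power}

The quotient map $\rho:\Sigma^d\longrightarrow\Sym$ has nonzero degree, so
$\rho^*$ is injective on real cohomology by Poincar\'e duality. We may
therefore compare the two classes on $\Sigma^d$.

Fix a point $p\in\Sigma$. Let $\beta_i$ be the class of the divisor
$\{x_i=p\}\subset\Sigma^d$, and let $H$ be the sum of these $d$ divisors.
Choose a basis $\alpha_1,\ldots,\alpha_{2g}$ of real harmonic $1$-forms such
that, for $j<k$, the integral $\int_\Sigma\alpha_j\wedge\alpha_k$ is $1$ if
$k=j+g$ and $0$ otherwise. Write $\alpha_{j,i}$ for the pull-back of
$\alpha_j$ from the $i$-th factor of $\Sigma^d$. In the notation of
\cite{Mac,BR}, we put
\[
\xi_j:=\sum_{i=1}^d\alpha_{j,i},\qquad
\sigma:=\sum_{j=1}^g[\xi_j\wedge\xi_{j+g}],\qquad
\eta:=\sum_{i=1}^d\beta_i=[H].
\]
Expanding the definition of $\sigma$, we find
\begin{equation}\label{sigma}
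\sigma=g\eta+\sum_{i<k}\gamma_{ik},\qquad
\gamma_{ik}:=\sum_{j=1}^g
[\alpha_{j,i}\wedge\alpha_{j+g,k}+\alpha_{j,k}\wedge\alpha_{j+g,i}].
\end{equation}
The divisor $\{x_i=x_k\}$ has class $\beta_i+\beta_k-\gamma_{ik}$, by the
K\"unneth decomposition of the diagonal \cite[Theorem~11.11]{MS}. Thus the sum
$\Delta$ of these divisors over all $i<k$ satisfies
\begin{equation}\label{Delta}
[\Delta]\,=\,(d+g-1)\,\eta-\sigma .
\end{equation}

\subsection{The Fubini--Study class}

\begin{lemma}\label{FS}
$\rho^*[\omega_{\rm Gr}]\,=\,\sigma+(\ell\delta-g+1-d)\,\eta$.
\end{lemma}

\begin{proof}
For each subset $I\subset\{1,\ldots,N\}$ with $d$ elements,
\[
S_I(x_1,\ldots,x_d)\,:=\,\det\big(s_a(x_i)\big)_{1\le i\le d,\;a\in I}
\]
is a holomorphic section of the exterior tensor product
$M^{\boxtimes d}\longrightarrow\Sigma^d$. Putting $z=z_i$ in \eqref{division}
shows that the matrix $(s_a(x_i))$ is the Vandermonde matrix $(z_i^k)$ times
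$R$. Hence, locally,
\[
S_I\,=\,R_I\,\prod_{i<k}(z_k-z_i).
\]
The product is a local equation of $\Delta$. So the $S_I$ are sections of
$M^{\boxtimes d}(-\Delta)$, and as such they are given locally by the $R_I$.
These have no common zero, and they are the homogeneous coordinates of
$P\circ\varphi\circ\rho$. It follows that
\[
(P\circ\varphi\circ\rho)^*{\mathcal O}(1)\,\cong\,M^{\boxtimes d}(-\Delta).
\]
This bundle has first Chern class $\ell\delta\,\eta-[\Delta]$, and
\eqref{Delta} gives the result.
\end{proof}

\subsection{The $L^2$ class}

The next lemma is the formula of Manton and Nasir~\cite{MN}. A reader who
prefers to quote it, as is done in~\cite{BR}, can go directly to
Section~\ref{conclusion}.

\begin{lemma}\label{L2}
$\displaystyle\frac{e^2}{4\pi^2}\,\rho^*[\omega_{L^2}]\,=\,\sigma+(q-d)\,\eta$.
\end{lemma}

\begin{proof}
The local families of Section~\ref{background} can be put in the Coulomb gauge
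\[
\dd{*A}\,=\,0 .
\]
To do so, apply $\exp(\ii f)$, where $f$ is the solution of
$\dd{*\dd f}=-\dd{*A}$ with mean zero; it depends smoothly on the parameters.
Pulling back by $\rho$, we obtain a cover of $\Sigma^d$ by open sets $U$ with
smooth families $x\longmapsto(A_x,\phi_x)$ in Coulomb gauge, where $\phi_x$
has divisor $x_1+\cdots+x_d$.

Near any point $(x^0,y)\in U\times\Sigma$, with $z$ a coordinate at $y$, we
have
\begin{equation}\label{local}
\phi_x(z)\,=\,w(x,z)\prod_{i\,:\,x^0_i=y}(z-z_i),
\end{equation}
where $w$ is smooth and nowhere zero. Indeed, solving a $\bar\partial$-equation
on a disc by the Cauchy transform gives a $\bar\partial_{A_x}$-holomorphic
frame of $E$ that is smooth in $x$. In this frame $w$ is holomorphic in $z$
and has no zeros, and Cauchy's integral formula on a fixed circle shows that
it is smooth in $(x,z)$.

Let $(a,\psi)$ and $(a',\psi')$ be the derivatives of the family along real
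tangent vectors $v=(v_1,\ldots,v_d)$ and $v'$ at a point $x$. We evaluate the
two terms of \eqref{Omega} in turn.

\smallskip
\noindent{\em The connection term.}
Differentiating \eqref{vor1} gives $\bar\partial_A\psi=\ii\,a^{0,1}\phi$. So
the function $\chi:=\psi/\phi$ satisfies $\bar\partial\chi=\ii\,a^{0,1}$ away
from the $x_i$. By \eqref{local}, near a zero $y$ of $\phi$ it differs from
$-\sum_{x_i=y}\dd z(v_i)/(z-z_i)$ by a smooth function. If $\alpha$ is a
holomorphic $1$-form, then $\dd(\chi\alpha)=\ii\,a\wedge\alpha$, and Stokes'
theorem on the complement of shrinking discs around the zeros yields
\begin{equation}\label{abel}
\int_\Sigma a\wedge\alpha\,=\,2\pi\sum_{i=1}^d\alpha(v_i).
\end{equation}
Taking real parts, we get $\int_\Sigma a\wedge\alpha_j=2\pi\,\xi_j(v)$ for all
$j$.

Since $\dd{*a}=0$, the Hodge decomposition of $a$ reads $a=h+{*\dd f}$ with
$h$ harmonic; likewise for $a'$. For any $1$-form $b$ with $\dd{*b}=0$, we
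have $\int_\Sigma{*\dd f}\wedge b=\int_\Sigma f\,\dd{*b}=0$. Taking
$b=\alpha_j$ gives $\int_\Sigma h\wedge\alpha_j=2\pi\,\xi_j(v)$, that is,
\[
h\,=\,2\pi\sum_{j=1}^g\big(\xi_{j+g}(v)\,\alpha_j-\xi_j(v)\,\alpha_{j+g}\big).
\]
For the same reason, only the harmonic parts contribute to
$\int_\Sigma a\wedge a'$, so
\begin{equation}\label{first}
\int_\Sigma a\wedge a'\,=\,\int_\Sigma h\wedge h'
\,=\,4\pi^2\sum_{j=1}^g(\xi_j\wedge\xi_{j+g})(v,v').
\end{equation}

\smallskip
\noindent{\em The Higgs term.}
Define a real $1$-form $\lambda$ on $U$ by
\[
\lambda(v)\,:=\,\|\phi\|^{-2}\;{\rm Im}\int_\Sigma\langle\phi,\psi\rangle\,
\omega_\Sigma .
\]
Because $\|\phi\|^2$ is the constant \eqref{norm}, we have
\begin{equation}\label{second}
{\rm Im}\int_\Sigma\langle\psi,\psi'\rangle\,\omega_\Sigma
\,=\,\frac{\|\phi\|^2}{2}\,\dd\lambda(v,v')
\,=\,\frac{2\pi}{e^2}\,(q-d)\,\dd\lambda(v,v').
\end{equation}

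On an overlap $U\cap\widetilde U$, the two families are related by gauge
transformations $u_x$, which are unique because $\phi_x$ has isolated zeros.
The form $\widetilde A_x-A_x=-\ii\,u_x^{-1}\dd u_x$ on $\Sigma$ is closed and
coclosed, with periods in $2\pi\mathbb{Z}$. Such forms make up a discrete set,
so this one is locally independent of $x$. The same is then true of
$u_x/c(x)$, where $c(x):=u_x(p)$. The relation $\widetilde\phi_x=u_x\phi_x$
now shows that $c$ is smooth, and that
\[
\widetilde\lambda\,=\,\lambda-\ii\,c^{-1}\dd c,\qquad
\widetilde\phi_x(p)\,=\,c(x)\,\phi_x(p).
\]
By the uniqueness of $u_x$, the functions $c$ form a cocycle, so they define a
line bundle ${\mathcal N}\longrightarrow\Sigma^d$. The first equation says
that $\dd-\ii\,\lambda$ is a connection on ${\mathcal N}$; hence
$\dd\lambda/2\pi$ is a global form representing $c_1({\mathcal N})$. The
second says that $x\longmapsto\phi_x(p)\in E_p\cong\mathbb{C}$ is a section of
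${\mathcal N}$. By \eqref{local} with $y=p$, this section is locally a
holomorphic equation of $H$ times a nowhere zero smooth function. Thus
${\mathcal N}\cong{\mathcal O}(H)$ as smooth line bundles, and
$[\dd\lambda/2\pi]=\eta$.

\smallskip
Inserting \eqref{first} and \eqref{second} in \eqref{Omega}, we obtain
\[
\frac{e^2}{4\pi^2}\,\rho^*\omega_{L^2}\,=\,
\sum_{j=1}^g\xi_j\wedge\xi_{j+g}\,+\,(q-d)\,\frac{\dd\lambda}{2\pi},
\]
and the lemma follows on passing to cohomology.
\end{proof}

\subsection{The quantization condition}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $t\in\mathbb{R}$. By Lemmas~\ref{FS} and~\ref{L2} and the injectivity of
$\rho^*$, the equality $[\omega_{\rm Gr}]=t\,\frac{e^2}{4\pi^2}[\omega_{L^2}]$
is equivalent to
\begin{equation}\label{compare}
\sigma+(\ell\delta-g+1-d)\,\eta\,=\,t\,\sigma+t\,(q-d)\,\eta .
\end{equation}
Since $\eta\ne0$, for $t=1$ this says that $q=\ell\delta-g+1$, which makes the
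positive number $q$ an integer. This proves (ii).

If $g\ge1$ and $d>1$, project \eqref{compare} to the K\"unneth summand
$H^1(\Sigma,\mathbb{R})\otimes H^1(\Sigma,\mathbb{R})$ of the first two
factors. By \eqref{sigma}, the result is $\gamma_{12}=t\,\gamma_{12}$. As
$\gamma_{12}\neq0$, we must have $t=1$, and (i) follows from (ii).
\end{proof}

\begin{remark}
Lemma~\ref{L2} can be written as
\[
\rho^*[\omega_{L^2}]\,=\,
\Big(\pi\tau\,{\rm Vol}(\Sigma)-\frac{4\pi^2d}{e^2}\Big)\,\eta
+\frac{4\pi^2}{e^2}\,\sigma ,
\]
in agreement with \cite[Theorem~3]{Pe}, where $e=1$ and the parameter is our
$\tau/2$. In the formula quoted in \cite[Section~5.1]{BR}, the coefficient of
$\sigma$ is misprinted as $2\pi^2/e^2$. The condition \eqref{condition} stated
there is the one that corresponds to the correct coefficient.
\end{remark}

The two lemmas also give a simple reading of \eqref{condition}. By
Riemann--Roch, the coefficient of $\eta$ in Lemma~\ref{FS} is the dimension of
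the subspaces $\varphi(D)$, while by \eqref{norm} its coefficient in
Lemma~\ref{L2} is $e^2\|\phi\|^2/4\pi$. The quantization condition asks for
these two numbers to be equal. It can be met whenever $q$ is an integer with
$q\ge d+g+1$, since \eqref{hyp} is then automatic for $\ell\delta=q+g-1$.

\end{document}
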